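\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}
\title{Exact storage capacities of optimally adapted multi--state neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The storage capacity of an extremely diluted attractor network of $Q$--state neurons, optimized over couplings and thresholds, is studied for every $Q$, including the graded--response limit, with no assumption of replica symmetry. Retrieval with any non--zero overlap is allowed. It is proved that no such network retrieves above the load $\alpha=2$, and that at low retrieval noise $T$ the optimal capacity is $2-[8\sqrt{2/\pi}+o(1)]\,T\sqrt{\ln(1/T)}$. For $T\geq1.02$ the optimal capacity is given by an explicit one--variable formula and is attained by the Hebb rule. The same formula gives, at every $T$, the largest load at which an arbitrarily weak cue can be recalled. For a small fixed threshold and $T=0$, imperfect retrieval is shown to end at the same load as perfect retrieval.
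\end{abstract}

\section*{1. Introduction}

The capacity of an attractor neural network \cite{Hop} depends on what is accepted as retrieval. If the patterns have to be exact fixed points, the best couplings store two patterns per synapse \cite{Cover,Ga}. If errors are accepted, a single neuron can handle more \cite{GD}, but in a network its errors return as noise in the input of other neurons. The outcome is then decided by the dynamics, which is solvable in extremely diluted networks \cite{DGZ,KA,AEHW}.

Wong and Sherrington \cite{WS} optimized the couplings of a diluted binary network by training it with the noise that it meets in retrieval. Erichsen and Theumann \cite{ET} extended this principle of adaptation to neurons with $Q$ states. They obtained phase diagrams for $Q=3$ and $Q=4$, and found that a suitable threshold enhances the capacity of the weak retrievers, that is, of the optimized attractors with imperfect overlap. Their diagrams are numerical solutions of replica--symmetric equations for one cost function, and parts of them are unstable to replica--symmetry breaking. They suggested that the threshold could matter more for larger $Q$, and left general $Q$ and graded response open.

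Several related results are known. The diluted multi--state and graded--response networks with Hebbian couplings have been solved \cite{Ye,Me,BSVZ}, and the Hebb rule appears as the high--noise limit of the replica--symmetric optimum \cite{WS,ET}. For binary neurons at $T=0$, an approximate treatment gave the capacity 2 for any tolerated error \cite{SKC}. That errors bring no gain is not a general fact, however: threshold--linear networks that retrieve sparse graded patterns with errors can exceed their Gardner bound \cite{SRT}. For a single neuron with Gaussian patterns, Montanari and Zhou proved a Wasserstein bound on the attainable distributions of local fields \cite{MZ1} and described a large class of attainable ones \cite{MZ2}. A variational formula for the free energy with a general cost function has recently been given \cite{OAI}. These last works do not address the retrieval dynamics.

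The purpose of the present paper is to determine the capacity of the network of Ref.~\cite{ET} when neither $Q$, nor the cost function, nor the form of the solution is fixed beforehand. We start from the Wasserstein bound and turn it into inequalities for one step of the dynamics. These hold for all couplings at once, and hence for every training procedure. They are matched by the maximally stable network at low noise and by the Hebb rule at high noise.

The paper is organized as follows. The model is defined in section 2, where the one--step inequalities are derived. The capacities are obtained in section 3, first without and then with retrieval noise. Section 4 contains a summary and the questions that remain open.

\section*{2. Adaptation with arbitrary couplings}

Throughout, $y$ and $z$ are independent standard Gaussian variables, with density $\phi$ and tail $H(t)=\int_t^\infty\phi$. Brackets denote averages and $x_+=\max(x,0)$.

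\subsection*{2.1. The model}

Each node receives $C$ inputs, and the network stores $p=\alpha C$ independent unbiased patterns $\xi_i^\mu=\pm1$. The states of a neuron form the set
\[
\Sigma_Q=\{-1+2(k-1)/(Q-1):\ k=1,\dots,Q\},\qquad \Sigma_\infty=[-1,1].
\]
The transfer function $g(h)$ of Ref.~\cite{ET} is the state nearest to $h/2b$, where $b$ is the threshold parameter; $b=0$ gives the sign function. At a jump we choose an adjacent state so that $g$ is odd, with $g(0)=0$. More generally, we allow any measurable $g$ that is \emph{odd}, takes values in $\Sigma_Q\cup\{0\}$, with the value $0\notin\Sigma_Q$ only at $h=0$, and satisfies $g(h)\geq0$ for $h>0$.

Node $i$ is trained on its own data $x_j^\mu=\xi_i^\mu\xi_j^\mu$. A \emph{learning rule} is any map, possibly random, from these data to couplings in
\[
{\cal S}=\Big\{J:\ \sum_jJ_j^2=C,\quad \max_j|J_j|\leq\delta_C\sqrt C\Big\}
\]
that treats all patterns alike. Here $\delta_C$ is any sequence tending to zero, and we may take $\delta_C\geq C^{-1/4}$. This condition is what makes the noise in the local field Gaussian, as assumed in Refs.~\cite{WS,ET}. We call $\rho$ \emph{admissible} at load $\alpha$ if it is the weak limit, along some sequence $C\to\infty$ with $p/C\to\alpha$, of the law of the aligned local field
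\[
\Lambda^\mu=C^{-1/2}\sum_jJ_jx_j^\mu .
\]

For $1\ll C\ll\ln N$, with $N$ nodes and Gaussian retrieval noise of strength $T$, the overlap $m$ and the activity $a$ obey \cite{DGZ,KA,ET}
\begin{equation}
m'=\av S,\qquad a'=\av{S^2},\qquad S=g\big(m\Lambda+\sqrt{a-m^2+T^2}\,z\big),
\label{map}
\end{equation}
where $\Lambda$ has law $\rho$ and is independent of $z$. We take this recursion as the definition of the dynamics. Both $\rho$ and $g$ may be changed at every step, so that adaptation of the couplings and of the thresholds is included.

The network \emph{retrieves} if $m$ does not tend to zero for some initial state. The optimal capacity $\alpha_c(Q,T)$ is the supremum of the loads at which retrieval is possible. It will be convenient to use the normalized overlap $\nu$ and the signal--to--noise ratio $s$,
\begin{equation}
\nu=\frac{m}{\sqrt{a+T^2}},\qquad s=\frac{|m|}{\sqrt{a-m^2+T^2}},\qquad \nu^2=\frac{s^2}{1+s^2}.
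\label{nus}
\end{equation}
Both are set to zero if $m=0$, in which case $m'=0$. Note that $s\leq1/T$.

\subsection*{2.2. The distribution of local fields}

All the information that we need about the couplings is the following. \emph{If $\rho$ is admissible at load $\alpha$, then $\Lambda$ can be represented as}
\begin{equation}
\Lambda=y+F(y),\qquad \av{F^2}\leq1/\alpha .
\label{ball}
\end{equation}
The replica--symmetric saddle--point equation for $\alpha$ in Ref.~\cite{ET} is the case of equality. For Gaussian patterns, Eq.~(\ref{ball}) is the bound of Ref.~\cite{MZ1}. We include a derivation for binary patterns, using a standard universality argument (see, e.g., Ref.~\cite{MS}).

For a bounded Lipschitz function $d$, let $e_d=\min_{J\in\cal S}p^{-1}\sum_\mu d(\Lambda^\mu)$. We first show that $\av{e_d}$ changes by $o(1)$ when the $x_j^\mu$ are replaced by standard Gaussians. Replace $\cal S$ by a subset of at most $(3/\epsilon)^C$ points that approximates it within $\epsilon\sqrt C$. The mean operator norm of the data matrix is $O(\sqrt C)$ in both cases, so this costs $O(\epsilon)$. Next replace the minimum by $-(\beta p)^{-1}\ln Z$, with $Z=\sum_J\exp[-\beta\sum_\mu d(\Lambda^\mu)]$. This costs $O(\beta^{-1}\ln(3/\epsilon))$.

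Now exchange the patterns one at a time. Pattern $\mu$ contributes $\ln[e^{-\beta d(\Lambda^\mu)}]$ to $\ln Z$, where $[\cdots]$ is a Gibbs average over $J$ that does not depend on this pattern. The argument of the logarithm lies in a fixed compact subinterval of $(0,\infty)$, on which the logarithm is a uniform limit of polynomials. It is therefore enough to compare the averages of $\prod_{l\leq n}\exp[-\beta d(x\cdot J^l/\sqrt C)]$ for fixed $J^1,\dots,J^n\in\cal S$. By Lindeberg's theorem they differ by $o(1)$ uniformly, because $\delta_C\to0$. Thus $\av{\ln Z}$ changes by $o(p)$ in total. Letting $C\to\infty$, $\beta\to\infty$ and $\epsilon\to0$, in this order, proves the claim.

For Gaussian patterns, Gordon's min--max inequality \cite{Go} gives, for any compact $U\subset\mathbb R^p$,
\[
\Prob\big(\exists J:\ |J|^2=C,\ (\Lambda^\mu)_\mu\in U\big)\leq2\Prob\big({\rm dist}({\bf y},U)\leq|{\bf h}|\big),
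\]
where ${\bf y}\in\mathbb R^p$ and ${\bf h}\in\mathbb R^C$ are independent standard Gaussian vectors. Put $d^*(y)=\inf_u[d(u)+(u-y)^2]$, and let $U$ consist of the vectors with $|{\bf u}|\leq K\sqrt p$ and $p^{-1}\sum_\mu d(u_\mu)\leq\av{d^*}-1/\alpha-\epsilon$. With probability tending to one, every ${\bf u}\in U$ satisfies
\[
|{\bf y}-{\bf u}|^2\geq\sum_\mu[d^*(y_\mu)-d(u_\mu)]\geq p\,(1/\alpha+\epsilon/2)>|{\bf h}|^2 ,
\]
and, for $K$ large, every vector of local fields has norm at most $K\sqrt p$. Hence $\av{e_d}\geq\av{d^*}-1/\alpha-o(1)$, and
\[
\av{d^*(y)}-\int d\,{\rm d}\rho\leq1/\alpha
\]
for every admissible $\rho$. By Kantorovich duality \cite{Vi}, the supremum of the left side over $d$ is the least value of $\av{(\Lambda-y)^2}$ over all joint laws of $\Lambda$ and $y$. It is attained with $\Lambda$ a monotone function of $y$, which gives Eq.~(\ref{ball}).

Two admissible laws will be used. The Hebb rule, $J_j\propto\sum_\mu x_j^\mu$, gives $\Lambda=y+1/\sqrt\alpha$ by the central limit theorem. Further, for $\kappa>0$ there is an admissible law supported on $[\kappa,\infty)$ whenever
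\begin{equation}
\alpha<\alpha_G(\kappa),\qquad 1/\alpha_G(\kappa)=\av{(\kappa-y)_+^2}.
\label{gardner}
\end{equation}
Indeed, for Gaussian patterns the maximally stable couplings then have all $\Lambda^\mu\geq\kappa$ with probability tending to one \cite{Ga,ST}. They are uniformly distributed on the sphere, and so lie in $\cal S$ with probability tending to one. Hence $\av{e_d}\to0$ for $d(u)=\min\{1,(\kappa-u)_+\}$, and the same holds for binary patterns. Minimizing this cost, after a random permutation of the patterns, is a learning rule. Its local fields have bounded second moment, so their law converges along a subsequence, and the limit is supported on $[\kappa,\infty)$.

\subsection*{2.3. Bounds for one time step}

Since $g$ is odd, and $-\Lambda$ also has the form (\ref{ball}), we may suppose $m>0$ and $m'\geq0$. Then
\begin{equation}
1-\nu'^2=\min_{\lambda\geq0}\Big\{\av{(1-\lambda S)^2}+\lambda^2T^2\Big\}.
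\label{var}
\end{equation}
For $s<\infty$ write $S=g_1(s\Lambda+z)$, where $g_1$ is $g$ with a rescaled argument.

We pair the values $y$ and $-y$, in the manner of the side--information bounds of estimation theory. Write $s\Lambda(\pm y)=u\pm r$, so that
\begin{equation}
u=\tfrac12s\,[F(y)+F(-y)],\qquad\av{u^2}\leq s^2/\alpha .
\label{u}
\end{equation}
Because $g_1$ is odd, $g_1(u-r+z)$ has the same law as $-g_1(r-u+z)$. Shifting the Gaussian variable by $\pm u$, and putting $G=g_1(r+z)$, we obtain
\[
m'=\av{e^{-u^2/2}\sinh(uz)\,G},\qquad a'=\av{e^{-u^2/2}\cosh(uz)\,G^2}.
\]
Completing the square gives
\begin{equation}
\av{(1-\lambda S)^2}=\av{e^{-u^2/2}\Big\{\sech(uz)+\cosh(uz)\,[\lambda G-\tanh(uz)]^2\Big\}} .
\label{pair}
\end{equation}
Three bounds follow from this identity.

For the first, drop the square and use $\sech x\geq e^{-x^2/2}$. The average over $z$ is at least $w(u^2)$, where
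\[
w(\gamma)=e^{-\gamma/2}(1+\gamma)^{-1/2}
\]
is decreasing and convex. By Jensen's inequality and Eq.~(\ref{u}),
\begin{equation}
1-\nu'^2\geq w(s^2/\alpha).
\label{B1}
\end{equation}

For the second, fix $\Lambda$ and use the same identity with $r=0$ and $u=s\Lambda$. It gives $\av{(1-\lambda S)^2}_z\geq w(s^2\Lambda^2)$. If $\Lambda\leq0$, the sign condition on $g$ implies $\av S_z\leq0$, so that $\av{(1-\lambda S)^2}_z\geq1$. Hence
\begin{equation}
1-\nu'^2\geq\av{w(s^2\Lambda_+^2)}\geq\Prob(\Lambda<0).
\label{B2}
\end{equation}
The inequality between the outer members also holds for $s=\infty$, since then $S\leq0$ whenever $\Lambda<0$.

The third bound takes the set of states into account. Define
\begin{equation}
\alpha_Q^*(T)=\sup_{G:\,\mathbb R\to\Sigma_Q}\frac{\av{zG(z)}^2}{\av{G^2(z)}+T^2}
=1-\inf_{\lambda>0}\Big\{\av{\min_{\sigma\in\Sigma_Q}(z-\lambda\sigma)^2}+\lambda^2T^2\Big\}.
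\label{astar}
\end{equation}
The two forms agree because the quotient is the maximum over $\lambda$ of $2\lambda\av{zG}-\lambda^2(\av{G^2}+T^2)$. We shall show that
\begin{equation}
\nu'^2\leq\alpha_Q^*(T)\,\frac{s^2}{\alpha+s^2/3}.
\label{B3}
\end{equation}

Fix $\lambda>0$ and $u>0$; negative $u$ is symmetric, and $u=0$ is trivial. The $z$--average in Eq.~(\ref{pair}) is smallest when $G(z)$ is the state nearest to $\tanh(uz)/\lambda$. This $G$ is odd and non--decreasing, and for it the average equals $\av{[1-\lambda G(u+z)]^2}_z$.

We compare $G$ with a function that has the same activity in the absence of a signal. Let $\vartheta$ be the odd increasing bijection for which $|\vartheta(z)|$ has the law of $|u+z|$, and let $\tilde G=G\circ\vartheta$. Then $\tilde G$ takes values in $\Sigma_Q$ almost everywhere, and $\langle\tilde G^2(z)\rangle=\av{G^2(u+z)}$. We claim that
\begin{equation}
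0\leq\av{G(u+z)}\leq\langle z\tilde G(z)\rangle\int_0^ue^{-v^2/2}{\rm d}v .
\label{match}
\end{equation}
Since $G$ is an average of steps $\sgn(x)\,\theta(|x|-t)$ with $0\leq t\leq\infty$, it is enough to treat one step. Its counterpart in $\tilde G$ is at $t_0=\vartheta^{-1}(t)$ and contributes $2\phi(t_0)$ to $\langle z\tilde G\rangle$. Define $t(v)$ by
\[
H(t-v)+H(t+v)=2H(t_0),
\]
so that $t(0)=t_0$ and $t(u)=t$. Differentiation gives ${\rm d}t/{\rm d}v=\tanh(tv)\geq0$, and then
\[
\frac{\rm d}{{\rm d}v}\big[H(t-v)-H(t+v)\big]=\frac{2\phi(t)\,e^{-v^2/2}}{\cosh(tv)}\leq2\phi(t_0)\,e^{-v^2/2}.
\]
Integrating from $0$ to $u$ proves Eq.~(\ref{match}).

As $e^{-v^2/2}\leq(1+v^2/3)^{-3/2}$, the integral in Eq.~(\ref{match}) is at most $u/\sqrt{1+u^2/3}$. Therefore, for every $\lambda$,
\[
\av{[1-\lambda G(u+z)]^2}_z+\lambda^2T^2\geq1-\frac{\av{G(u+z)}^2}{\av{G^2(u+z)}+T^2}\geq1-\frac{\alpha_Q^*\,u^2}{1+u^2/3}.
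\]
The last fraction is increasing and concave in $u^2$. Averaging over $y$ and using Eqs.~(\ref{var}) and (\ref{u}) gives Eq.~(\ref{B3}).

\section*{3. Results and discussion}

\subsection*{3.1. The largest possible load}

{\bf Result 1.} \emph{For each $\alpha>2$ there is $q<1$ such that $|\nu'|\leq q|\nu|$ for every $Q$, every allowed $g$, every admissible $\rho$ and every $T\geq0$. Consequently $\alpha_c(Q,0)=2$ for all $Q$.}

\medskip
We first show that the bounds (\ref{B1}) and (\ref{B2}) give $\nu'^2<\nu^2$ for all $0<s<\infty$ already at $\alpha=2$.

For $s\leq2$, put $\gamma=s^2/2$. By Eq.~(\ref{B1}) we need $w(\gamma)>1/(1+2\gamma)$, that is,
\[
2\ln(1+2\gamma)-\ln(1+\gamma)-\gamma>0,\qquad0<\gamma\leq2 .
\]
The left side is concave, vanishes at $0$ and equals $\ln(25/3)-2>0$ at $2$, so the inequality holds. The resulting bound on $\nu'^2/\nu^2$ tends to $1/2$ as $s\to0$.

For $s\geq2$ we use Eq.~(\ref{B2}) and
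\begin{equation}
w(u^2)\geq(1-2u/5)^2,\qquad0\leq u<5/2 .
\label{ramp}
\end{equation}
With $v=2u/5$, this reads $-4\ln(1-v)\geq u^2+\ln(1+u^2)$. For $v\leq1/3$ it follows from $4v+2v^2\geq25v^2/2=2u^2$. For $v\geq1/3$ we use the tangent bound $\ln(1+u^2)\leq\ln3+(u^2-2)/3$. It then suffices that $-4\ln(1-v)-25v^2/3-0.432$ be positive. This function is stationary only at $v=2/5$ and $v=3/5$. Its minimum on $[1/3,1)$ is thus at $1/3$ or at $3/5$, and both values exceed $0.2$.

Put $\kappa=5/(2s)\leq5/4$ and $e=\min\{1,(1-\Lambda/\kappa)_+\}$. Equations (\ref{B2}) and (\ref{ramp}) give $1-\nu'^2\geq\av{e^2}$. Let $x=(\kappa-y)_+$, take $j>0$ with $j\kappa^2\leq1/3$, and set
\[
k=\frac{j}{1-j\kappa^2}\leq j+\tfrac32j^2\kappa^2 .
\]
If $\Lambda\leq0$, then $e=1$. Otherwise $x\leq\kappa e+|F|$, and the Cauchy--Schwarz inequality gives $jx^2\leq e^2+kF^2$. In both cases
\begin{equation}
e^2+kF^2\geq\min\{1,jx^2\}\geq jx^2-j^2x^4/4 .
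\label{point}
\end{equation}

We have $\av{x^4}\leq3+6\kappa^2+\kappa^4$. At $\kappa=0$, $\av{x^2}$ equals $1/2$ and has slope $\sqrt{2/\pi}$. Its second derivative is $2H(-\kappa)\geq1+\sqrt{2/\pi}\,(\kappa-\kappa^3/6)$. Integrating twice, we find for $\kappa\leq5/4$
\[
\av{x^2}\geq\tfrac12+\kappa L,\qquad L=0.79+0.5\kappa+0.12\kappa^2 .
\]
With $P=3+9\kappa^2+\kappa^4$, the average of Eq.~(\ref{point}) becomes
\[
\av{e^2}\geq j\kappa L-j^2P/4+k\,(1/2-1/\alpha).
\]
Choose $j=2\kappa L/P$. This is permitted, since $j\kappa^2=2L\kappa^3/P$ increases on $(0,5/4]$ and is below $0.33$ at the end point. Thus
\begin{equation}
1-\nu'^2\geq\kappa^2L^2/P+k\,(1/2-1/\alpha).
\label{large}
\end{equation}

This has to be compared with $1-\nu^2=\kappa^2/(\kappa^2+25/4)$. Expanding,
\[
L^2(\kappa^2+25/4)-P\geq0.9+4.93\kappa-5.63\kappa^2+1.54\kappa^3-0.48\kappa^4 .
\]
The polynomial on the right is concave, and it exceeds $0.1$ at both $\kappa=0$ and $\kappa=5/4$. Hence $\nu'^2<\nu^2$ at $\alpha=2$.

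The bounds just used are continuous in $s$ and $\alpha$. By compactness we obtain a statement that will be needed again:

\medskip
\noindent(R) \emph{For each $s_0<\infty$ there are $\alpha_0<2$ and $q_0<1$ such that $|\nu'|\leq q_0|\nu|$ whenever $\alpha\geq\alpha_0$ and $s\leq s_0$.}

\medskip
It remains to treat very large $s$, including $s=\infty$. Let $\eta=\Prob(\Lambda<0)$. Since $F^2\geq y^2$ when $y<0\leq\Lambda$, the Cauchy--Schwarz inequality gives
\begin{equation}
1/\alpha\geq1/2-\sqrt{3\eta/2}.
\label{eta}
\end{equation}
For $\alpha>2$, therefore, $\eta\geq\eta_0=\frac23(1/2-1/\alpha)^2>0$, and $\nu'^2\leq1-\eta_0$ by Eq.~(\ref{B2}). This is a uniform contraction wherever $\nu^2\geq1-\eta_0/2$, and (R) covers the other states. Finally, for $\alpha<2$ and $T=0$, Eq.~(\ref{gardner}) with a small $\kappa>0$ makes $m=a=1$ a fixed point for $b=0$. This completes the proof.

In Ref.~\cite{ET} the line at which the first weak retriever of the four--state network disappears was found to approach 2 for large $b$. Result 1 shows that no retriever passes this value, whatever the number of states and the cost function, and whether or not replica symmetry is broken. Monotonicity of $g$ was not used. The sign condition was used, and replica calculations give capacities above 2 for neurons that violate it \cite{BMZ}.

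\subsection*{3.2. Fixed threshold}

Consider now the transfer function of Ref.~\cite{ET} with $b$ held fixed. Its highest jump is at $\kappa_b=2b(Q-2)/(Q-1)$, and the perfect retriever exists for $\alpha<\alpha_G(\kappa_b)$.

\medskip
\noindent{\bf Result 2.} \emph{For each finite $Q\geq3$ there is $b_0>0$ such that, for $T=0$ and $0<b\leq b_0$, the capacity for retrieval with any non--zero overlap is exactly $\alpha_G(\kappa_b)$.}

\medskip
Let $\alpha>\alpha_G(\kappa_b)$, and consider a state that has been updated at least once. Its values lie in $\Sigma_Q\cup\{0\}$, whose points are at least $\Delta=1/(Q-1)$ apart. We claim that, for $s_0$ large and $b$ small, $s>s_0$ implies $s'<s/2$. For $s=\infty$ this means $s'<\infty$.

Suppose instead that $s'\geq s/2$. The variance of $S$ is then at most $4/s^2$. By Chebyshev's inequality, $S$ equals the value $\sigma$ nearest to its mean, except with probability $\epsilon\leq16/(\Delta s)^2$. We have $\sigma>0$, because $\sigma=0$ would give $\nu'^2\leq\epsilon$. The same reasoning applied to the input state shows that $m\geq\Delta/2$. The local field is $m(\Lambda+z/s)$.

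If $\sigma<1$, then $0\leq\Lambda+z/s\leq2\kappa_b/\Delta$ with probability at least $1-\epsilon$. For $s_0$ large and $b$ small, $\Lambda$ is thus close to zero in probability, and $\av{F^2}\geq3/4$. This contradicts Eq.~(\ref{ball}), as $1/\alpha<1/\alpha_G(\kappa_b)<3/4$ for small $b$.

If $\sigma=1$, then $\Lambda+z/s\geq\kappa_b$ with probability at least $1-\epsilon$. Considering the event $z\leq-1$, we get $\Prob(\Lambda<\kappa_b+1/s)\leq\epsilon/H(1)$. H\"older's inequality then gives
\[
\av{F^2}\geq\av{(\kappa_b+1/s-y)_+^2}-O(\epsilon^{3/4})\geq\frac1{\alpha_G(\kappa_b)}+\frac{\sqrt{2/\pi}}{s}-O(s^{-3/2}),
\]
with constants depending only on $Q$ when $\kappa_b\leq1$. For $s_0$ large this again contradicts Eq.~(\ref{ball}), and the claim follows.

Thus $s$ falls below $s_0$ in finitely many steps. If $b_0$ is so small that $\alpha_G(\kappa_{b_0})\geq\alpha_0$, the overlap then decays geometrically by (R). The lines $\alpha_c(b)$ of Ref.~\cite{ET} are therefore, for small $b$, the limit of all retrieval, and the same holds for every finite $Q$.

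\subsection*{3.3. Low retrieval noise}

{\bf Result 3.} \emph{For every $Q$, as $T\to0$,}
\begin{equation}
\alpha_c(Q,T)=2-\Big[8\sqrt{2/\pi}+o(1)\Big]\,T\sqrt{\ln(1/T)} .
\label{low}
\end{equation}

Fix $0<\epsilon<1$. For the upper bound, suppose that $s$ is large and $1-\nu'^2\leq2/s^2$. Put $\kappa=(2-\epsilon)\sqrt{\ln s}/s$. By Eq.~(\ref{B2}),
\[
\Prob(\Lambda<0)\leq\frac2{s^2},\qquad\Prob(\Lambda<\kappa)\leq\frac{2}{s^2w(s^2\kappa^2)} .
\]
The second bound tends to zero as $s\to\infty$, because $(2-\epsilon)^2/2<2$. For $y<0$ we have
\[
F^2\geq y^2\,{\bf 1}_{\Lambda\geq0}+2\kappa|y|\,{\bf 1}_{\Lambda\geq\kappa}.
\]
Averaging as in Eq.~(\ref{eta}), we find for $s>s_0(\epsilon)$
\[
\frac1\alpha\geq\frac12-\frac{\sqrt3}{s}+\kappa\Big[\sqrt{2/\pi}-o(1)\Big]\geq\frac12+(2-2\epsilon)\sqrt{2/\pi}\,\frac{\sqrt{\ln s}}{s}.
\]
The right side decreases with $s$, and $s\leq1/T$. So if
\[
1/\alpha<1/2+(2-2\epsilon)\sqrt{2/\pi}\;T\sqrt{\ln(1/T)},
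\]
every state with $s>s_0$ has $\nu'^2<1-2/s^2<\nu^2(1-T^2)$. For small $T$, (R) applies to the states with $s\leq s_0$. Hence there is no retrieval.

For the lower bound we use the maximally stable network with $b=0$, whose noisy dynamics was studied in Ref.~\cite{AEHW}. Take $\kappa=(2+\epsilon)T\sqrt{\ln(1/T)}$, $\alpha<\alpha_G(\kappa)$, and $\rho$ supported on $[\kappa,\infty)$. If $a=1$ and $m\geq1-T^{2+\epsilon}$, then for small $T$
\[
1-m'\leq\exp\Big[-\frac{m^2\kappa^2}{2(1-m^2+T^2)}\Big]\leq T^{(2+\epsilon)^2/2-o(1)}\leq T^{2+\epsilon},
\]
so the network retrieves. Since $1/\alpha_G(\kappa)=1/2+\sqrt{2/\pi}\,\kappa+O(\kappa^2)$, the two bounds agree as $\epsilon\to0$, and Eq.~(\ref{low}) follows. To this order, the intermediate states bring no gain.

\subsection*{3.4. Higher noise and weak cues}

{\bf Result 4.} \emph{For every $Q$ and $T>0$,}
\begin{equation}
\alpha_Q^*(T)\leq\alpha_c(Q,T)\leq\alpha_Q^*(T)+\frac{[\alpha_Q^*(T)-1/3]_+}{T^2}.
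\label{high}
\end{equation}
\emph{In particular, $\alpha_c(Q,T)=\alpha_Q^*(T)$ for all $Q$ when $T\geq1.02$. This capacity is attained by the Hebb rule with the fixed threshold $b=\frac12\sqrt{\alpha_Q^*(T)}$. For every $T\geq0$, $\alpha_Q^*(T)$ is the supremum of the loads at which retrieval is possible from arbitrarily small $\nu>0$.}

\medskip
By Eqs.~(\ref{nus}) and (\ref{B3}),
\[
\frac{\nu'^2}{\nu^2}\leq\frac{\alpha_Q^*\,(1+s^2)}{\alpha+s^2/3}.
\]
The right side is below one if $\alpha>\alpha_Q^*+s^2(\alpha_Q^*-1/3)$. As $s$ ranges over the compact interval $[0,1/T]$, the upper bound in Eq.~(\ref{high}) follows. For any $T\geq0$ and $\alpha>\alpha_Q^*$, the same inequality shows that every sufficiently small $\nu$ decays geometrically, whatever the couplings.

For the converse, let $\lambda_*$ attain the infimum in Eq.~(\ref{astar}). (For $Q=\infty$ and $T=0$ it is not attained, and a large finite $\lambda_*$ is used instead.) Let $G_*(x)$ be the state nearest to $x/\lambda_*$, and $a_*=\av{G_*^2(z)}$. Optimality in $\lambda$ gives
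\[
\av{zG_*}=\lambda_*(a_*+T^2),\qquad\alpha_Q^*=\lambda_*^2(a_*+T^2).
\]
With Hebbian couplings the local field has the law of $m/\sqrt\alpha+\sqrt{a+T^2}\,z$. Let the threshold follow the activity according to $2b=\lambda_*\sqrt{a+T^2}$, a form of self--control \cite{DB}. Then $S=G_*(\nu/\sqrt\alpha+z)$, and $\nu'$ is a continuous function of $\nu$ alone. It is positive for $\nu>0$, smaller than one, and has slope $\sqrt{\alpha_Q^*/\alpha}$ at the origin. For $\alpha<\alpha_Q^*$, every orbit with $\nu>0$ therefore stays away from zero, and so does $m$. There is also a fixed point with $\nu>0$, at which $b$ is constant.

For $T\geq1/2$ the threshold need not be adjusted. Fix $2b=\sqrt{\alpha_Q^*}=\lambda_*\sqrt{a_*+T^2}$. At $m=0$, the activity map $a\mapsto\av{g^2(\sqrt{a+T^2}\,z)}$ has the fixed point $a_*$. It is an average of functions $2H(c/\sqrt{a+T^2})$ with $0\leq c\leq\infty$, so its slope is at most $\max_tt\phi(t)/T^2<0.97$. Thus, while $m$ is small, $a$ comes close to $a_*$ in a bounded number of steps. From then on, $m$ is multiplied at each step by a factor close to $\sqrt{\alpha_Q^*/\alpha}>1$. Since $m'/m$ is always bounded below by a positive constant, $m$ again stays away from zero.

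It remains to evaluate Eq.~(\ref{astar}). For binary neurons, $\alpha_2^*=2/[\pi(1+T^2)]$. For $Q=3$, maximizing $4\phi^2(t)/[2H(t)+T^2]$ over the position $t$ of the step gives
\begin{equation}
\alpha_3^*=4t\phi(t),\qquad T^2=\phi(t)/t-2H(t).
\label{three}
\end{equation}
For graded response, the quantity to be minimized is $\av{(|z|-t)_+^2}+t^2T^2$, which yields
\begin{equation}
\alpha_\infty^*=\erf(t/\sqrt2),\qquad T^2=2\,[\phi(t)/t-H(t)].
\label{graded}
\end{equation}
Here $\alpha_\infty^*=1/3$ at $t\simeq0.4307$, that is, at $T\simeq1.011$. By its definition, $\alpha_Q^*$ decreases with $T$ and does not exceed $\alpha_\infty^*$. Hence $\alpha_Q^*\leq1/3$ for all $Q$ when $T\geq1.02$, which completes the proof.

For a given $Q$ the exact range is somewhat wider. It contains $T\geq0.96$ for $Q=2$ and $T\geq1$ for $Q=3$. At $T=1$, Eq.~(\ref{three}) gives $t\simeq0.213$ and $\alpha_c(3,1)\simeq0.332$, attained at $b\simeq0.29$. The phase diagram of Ref.~\cite{ET}, drawn for $b=1$, has a capacity of about $0.2$ at this noise. For graded response, Eq.~(\ref{high}) gives $0.337\leq\alpha_c(\infty,1)\leq0.342$.

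At $T=0$, $1-\alpha_Q^*$ is the mean square error of the best uniform $Q$--level quantizer of a Gaussian variable \cite{Max}. Thus
\[
\alpha_Q^*(0)=2/\pi,\quad0.810,\quad0.881,\quad1\qquad\mbox{for }Q=2,\ 3,\ 4,\ \infty,
\]
and $\alpha_Q^*\to\alpha_\infty^*$ as $Q\to\infty$. That Hebbian networks reach such values is a calculation of a familiar kind \cite{Ye,Me,BSVZ}. What is new is that no other couplings do better. The enhancement by the threshold found in Ref.~\cite{ET} does go further with more states, as suggested there, but for weak cues it saturates at $\alpha=1$, a factor $\pi/2$ above the binary network.

\section*{4. Summary and concluding remarks}

The optimal storage capacity of the diluted multi--state network has been studied for every $Q$, with imperfect retrieval allowed and with no replica calculation. It equals 2 in the absence of noise, follows Eq.~(\ref{low}) at low noise, and equals $\alpha_Q^*(T)$ for $T\geq1.02$. The upper bounds apply to all learning rules of section 2.1, including rules that adapt the couplings and thresholds at every step. In the last regime, training with noise cannot raise the capacity beyond that of the Hebb rule with a suitable threshold. The largest load for recall from weak cues has been found at all $T$, and the capacity at fixed threshold has been found for $T=0$ and small $b$.

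The results concern the recursion (\ref{map}) with unbiased binary patterns, and they leave part of the phase diagram undetermined. At intermediate noise we have only the bounds of Result 1 and Eq.~(\ref{high}), and we do not claim that $T=1.02$ is the lowest noise at which the Hebb rule is optimal. The constant $b_0$ of Result 2 has not been evaluated. The pairing argument of section 2.3 discards the part of $\av{F^2}$ that is spent on narrowing the distribution of local fields. Keeping this part is the natural way to extend the exact range to lower noise.

\end{document}
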